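# Existence, Nonlinear Stability and the Sonic Gap of Electromechanical Nerve Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a FitzHugh–Nagumo cable with density-dependent capacitance, coupled by electrostriction of strength $\sigma$ to the damped improved Heimburg–Jackson equation. For small $\sigma$, we prove that the coupled system carries a travelling pulse which is nonlinearly stable under all small $H^1$ perturbations. The pulse may be subsonic or supersonic, and the mechanical feedback may be of order one, provided that the speed avoids a window of width $O(\sigma)$ around the speed of sound. For weak feedback we determine this window to leading order. It is governed by an explicit constant $\Gamma$. When $\Gamma>0$, a stable pulse exists on both sides of a sonic gap, and no small-amplitude pulse exists inside it.

## I. Introduction

The Hodgkin–Huxley theory [1] and its FitzHugh–Nagumo (FHN) reduction treat the nerve impulse as an electrical wave. Jones [2] and Yanagida [3] proved that the fast FHN pulse is stable. The impulse also deforms the membrane, and a purely electrical theory leaves this out.

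Heimburg and Jackson [4] described the membrane density by a nonlinear wave equation, which was extended in [5] to include microinertia. Freistühler and Höwing [6] proved stability of fast solitary waves of the original equation, without damping or electrical coupling.

Several authors have joined the two descriptions. El Hady and Machta [7] computed the linear mechanical response to an action potential. Engelbrecht, Peets and Tamm [8] simulated coupled FHN and membrane equations, and Dikandé [9] studied a cable with variable capacitance. Moukam Kakmeni and Njinabo Akoni [10] obtained coupling forces from the energy of the membrane capacitor. They applied the Routh–Hurwitz test to equilibria of the travelling-wave equations. That test concerns growth in the co-moving coordinate, so it does not decide stability in time. Modulated waves in related models are studied in [11].

The closest rigorous results concern media without inertia. Holzer, Doelman and Kaper [12] proved existence and linear stability of pulses in a reaction–diffusion–mechanics system, and Qiao and Zhang [13] proved nonlinear stability for a variant. Flores and Plaza [14] treated weakly coupled mechanochemical waves. Inertia changes the problem in two ways. Sound waves remove the spectral gap, and they resonate with a pulse moving near the sound speed. We know of no earlier existence or stability theorem for a nerve pulse coupled in both directions to such a membrane.

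Here we prove such a theorem and identify the obstruction created by the resonance. Section II sets up the model. Section III constructs the pulse and proves its stability. Section IV shows that the condition on the speed is sharp. Section V gives the conclusions and limitations, and two auxiliary proofs are in the Appendix.

## II. The Model

### A. Derivation of the coupling terms

Let $u$ be the relative change in membrane density, and put $N(u)=pu^2/2+qu^3/3$. In [10] the density equation is

$$u_{tt}=(u+N(u))_{xx}-H_1u_{xxxx}+H_2u_{xxtt}+\mu u_{xxt}+\tfrac{\sigma}{2}(1+v)^2. \tag{1}$$

This form of the force rules out pulses.

**Proposition.** *If $\sigma\ne0$, every bounded continuous travelling wave $(u,v)=(U,V)(x-ct)$ of (1) has $V\equiv-1$.*

*Proof.* The profile satisfies
$$[(c^2-1)U+\mu cU'+(H_1-H_2c^2)U''-N(U)]''=\tfrac\sigma2(1+V)^2 .$$
Convolve with a nonnegative test function. The bracket becomes a bounded convex or concave function on $\mathbb R$, which must be constant. Hence the right side vanishes. ∎

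We keep the capacitor of [10] and insert its energy derivatives into the balance laws. Let $C=1-\kappa u$ be the capacitance and $v_r+v$ the voltage, where $v_r$ is the resting value. The charge is $C(v_r+v)$, and its time derivative is the capacitive current, as in [9]. At fixed charge, the derivative of the capacitor energy with respect to $u$ is $\kappa(v_r+v)^2/2$. This is a pressure, so it enters the density equation under $\partial_x^2$. Membrane mass is then conserved.

### B. Mechanism of coupling

Put $f(v)=v(1-v)(v-\alpha)$ and $G(v)=v_rv+v^2/2$. The coupled system is

$$\begin{aligned}
\partial_t[(1-\kappa u)(v_r+v)]&=v_{xx}+f(v)-w,\qquad w_t=\varepsilon(v-\gamma w),\\
u_t&=m_x,\\
(1-H_2\partial_x^2)m_t&=\big(s^2u-H_1u_{xx}+N(u)+\sigma G(v)\big)_x+\mu m_{xx}.
\end{aligned}\tag{2}$$

Here $s>0$ is the sound speed and $H_1,H_2,\mu,\varepsilon,\gamma>0$. Eliminating $m$ gives the damped improved Heimburg–Jackson equation with force $\sigma G(v)_{xx}$. We treat $\sigma>0$ and $\kappa$ as independent parameters.

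We need one property of the uncoupled FHN system. Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$.

**(H)** There is a smooth, exponentially localized FHN pulse $X_0=(V_0,W_0)$ of speed $c_0>0$. The operator
$$L(v,w)=\big(v''+c_0v'+f'(V_0)v-w,\ c_0w'+\varepsilon(v-\gamma w)\big),$$
with domain $H^2\times H^1$, has the algebraically simple eigenvalue $0$. Let $\psi$ be the adjoint null vector with $\langle\psi,X_0'\rangle=1$. On $\psi^\perp$, the semigroup $e^{tL}$ decays exponentially in $L^2$.

This holds for $0<\alpha<1/2$, small $\gamma$ and sufficiently small $\varepsilon$. The spectral statement is proved in [2,3], and [15] derives the semigroup bound from it.

Define

$$a=c_0^2-s^2,\qquad d=|a|,\qquad g=\int_{\mathbb R}G(V_0)\,d\xi,\qquad \Gamma=\frac{p\,g}{2\mu c_0}. \tag{3}$$

We let $s$ range over a compact subset of $(0,\infty)$ and $\kappa$ over a bounded set. All other coefficients, apart from $\sigma$, are fixed. Constants in $\lesssim$ may depend on these data and on the number $\theta$ below, but not on $\sigma,\kappa,s$ or time. In particular $d\lesssim1$.

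## III. Stability Analysis

Fix $\theta>0$. We work under the conditions

$$0<\sigma\le\delta,\qquad d\ge(\max\{\Gamma,0\}+\theta)\sigma,\qquad |\kappa|\sigma\le\delta d. \tag{4}$$

For small $\kappa$, the third condition follows from the second. For $\kappa$ of order one, it excludes only a range $d=O(\sigma)$. The number $\eta=(\sigma^{1/2}+|\kappa|\sigma/d)^{1/3}$ tends to zero with $\delta$, and $\sigma\lesssim\eta^3\sqrt d$.

Near resonance the density profile is close to

$$T(\xi)=\frac{\sigma g}{\mu c_0}\,\frac{\operatorname{sgn}(a)\,\mathbf 1_{\{a\xi>0\}}}{j+(1-j)e^{a\xi/(\mu c_0)}},\qquad j=\frac{\Gamma\sigma}{d}. \tag{5}$$

This function solves $\mu c_0T'+aT-pT^2/2=\sigma g\,\delta_0$, where $\delta_0$ is the Dirac mass. By (4), $1-j\gtrsim1$, so $|T|\lesssim\sigma e^{-d|\xi|/(\mu c_0)}$. Thus a nearly sonic pulse carries a long precursor if it is supersonic and a long wake if it is subsonic.

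**Theorem 1.** *Assume (H). For every $\theta>0$ there is $\delta>0$ such that the following holds under (4).*

*(i) System (2) has a travelling pulse $(v,w,u,m)=(V,W,U,-cU)(x-ct)$ in $H^2$. With $X=(V,W)$,*

$$\begin{gathered}|c-c_0|+\|X-X_0\|_{H^2\times H^1}\lesssim|\kappa|\sigma,\qquad \|U\|_\infty+\|U'\|_{H^1}\lesssim\sigma,\\ \|U-T\|\lesssim\sigma+\eta\sigma d^{-1/2}.\end{gathered}\tag{6}$$

*(ii) Every solution whose initial $H^1$ distance $E_0$ from the pulse is at most $\delta\eta^2d^{3/2}$ is global. There is a phase $\phi(t)$ such that*

$$(v,w,u,m)(\xi+ct+\phi(t),t)=(V,W,U,-cU)(\xi)+(e,y)(\xi,t), \tag{7}$$

*where the electrical part $e=(\tilde v,\tilde w)$ and the mechanical part $y=(\tilde u,\tilde m)$ satisfy*

$$\sup_t\|y\|_{H^1}\lesssim E_0,\qquad \sup_t\|e\|_{H^1}+\|\dot\phi\|_{L^2(0,\infty)}\lesssim(1+|\kappa|d^{-1/2})E_0 .$$

*Moreover, $\|e\|_{H^1}+\|y_\xi\|+\|y\|_\infty\to0$ as $t\to\infty$.*

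The perturbation needs no spatial weight and no zero-mass condition.

### A. The travelling pulse

Write $D=-i\partial_\xi$, $a_c=c^2-s^2$ and $H_c=H_1-H_2c^2$. The density profile must satisfy

$$\ell_c(D)U=N(U)+\sigma G(V),\qquad \ell_c(k)=a_c+i\mu ck-H_ck^2. \tag{8}$$

With $c=c_0+c_1$ and $X=X_0+X_1$, where $X_1=(V_1,W_1)$, the electrical profile equations are

$$LX_1+c_1X_0'=-c_1X_1'+\big(c\kappa[U(v_r+V)]'-f(V)+f(V_0)+f'(V_0)V_1,\ 0\big). \tag{9}$$

By (H), the left side is an isomorphism from $\mathbb R\times((H^2\times H^1)\cap\psi^\perp)$ onto $L^2\times L^2$.

Put $F_*=\sigma G(V_0)+pT^2/2$, so that $\|F_*\|_{L^1}+\|F_*\|\lesssim\sigma$. We seek $U=\ell_c^{-1}(F_*+Y)$, with $(c_1,X_1,Y)$ in the set

$$\mathcal B:\quad |c_1|+\|X_1\|_{H^2\times H^1}\le\eta^2d,\qquad\langle\psi,X_1\rangle=0,\qquad\|Y\|\le\eta\sigma\sqrt d .$$

On $\mathcal B$ we have $|a_c|\asymp d$. Let $\ell_*(k)=a+i\mu c_0k$. Then

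$$|\ell_c|,\ |\ell_*|\gtrsim d+|k|,\qquad |\ell_c^{-1}-\ell_*^{-1}|\lesssim\frac{\eta^2d}{(d+|k|)^2}+\frac1{1+|k|}. \tag{10}$$

For the first bound, use the imaginary part of $\ell_c$, and also its real part when $|H_c|k^2\le|a_c|/2$. In the remaining case $|k|\gtrsim d$. For the second bound, use $|\ell_c-\ell_*|\lesssim\eta^2d+k^2$ when $|k|\le1$, and the first bound when $|k|\ge1$.

Since $\ell_*T=\sigma g\delta_0+pT^2/2$, we have $U=T+U_1+U_2$ with

$$U_1=(\ell_c^{-1}-\ell_*^{-1})F_*+\sigma\ell_*^{-1}\big(G(V_0)-g\delta_0\big),\qquad U_2=\ell_c^{-1}Y .$$

The Fourier transform of $G(V_0)-g\delta_0$ is $O(\min\{|k|,1\})$, and the convolution kernel of $\ell_*^{-1}$ is bounded by $1/(\mu c_0)$. Hence (10) gives

$$\begin{aligned}
\|U_1\|&\lesssim\sigma+\eta^2\sigma d^{-1/2}\lesssim\eta^2\sqrt d,&\qquad \|U_1\|_\infty&\lesssim\sigma,\\
\|U_2\|&\lesssim\eta\sigma d^{-1/2},&\|U_2\|_\infty&\lesssim\eta\sigma,\\
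\|U\|&\lesssim\sigma d^{-1/2},&\|U\|_\infty+\|U'\|&\lesssim\sigma .
\end{aligned}\tag{11}$$

Equation (8) is equivalent to

$$\begin{aligned}(1-pT\ell_*^{-1})Y={}&pTU_1+pT(\ell_c^{-1}-\ell_*^{-1})Y+\tfrac p2(U_1+U_2)^2\\&+\tfrac q3U^3+\sigma\big(G(V)-G(V_0)\big).\end{aligned}\tag{12}$$

Let $\Theta=(\mu c_0)^{-1}\int_{-\infty}^\xi pT$. Then $\|\Theta\|_\infty\lesssim\sigma/d\lesssim1$ and $\ell_*-pT=e^{\Theta}\ell_*e^{-\Theta}$. So $(\ell_*-pT)^{-1}$ has norm $O(1/d)$ on $L^2$. The operator on the left of (12) therefore has the uniformly bounded inverse $1+pT(\ell_*-pT)^{-1}$.

By (10) and (11), each term on the right of (12) is $O(\eta^2\sigma\sqrt d)$ in $L^2$. The right side of (9) is $O(\eta^4d^2+|\kappa|\sigma)=O(\eta^3d)$. Inverting the two left sides thus defines a map of $\mathcal B$ into itself when $\delta$ is small.

This map is weakly continuous. Along a weakly convergent sequence, $c$ converges and $V,W,U$ converge locally uniformly. The right sides are bounded in $L^2$ and converge as distributions, so they converge weakly. The set $\mathcal B$ is convex and weakly compact, and the Schauder–Tychonoff theorem gives a fixed point.

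At the fixed point, absorbing the quadratic terms in (9) gives the first bound in (6). Differentiating (8) gives $\|U''\|\lesssim\sigma$. The equation $cW'=-\varepsilon(V-\gamma W)$ gives $\|W\|_{H^2}\lesssim1$. With (11), this proves part (i). Note that $\|U-T\|\lesssim\eta\sqrt d$.

### B. Equations for the perturbation

Local solutions are constructed in the Appendix. Near the translates of the pulse, the implicit function theorem determines $\phi\in H^1_{\rm loc}$ in (7) from the condition $\langle\psi,e\rangle=0$. The initial value of $(e,y)$ is $O(E_0)$ in $H^1$. The mechanical part satisfies

$$y_t=(c+\dot\phi)y_\xi+A(D)y+\dot\phi\,U'\binom{1}{-c}+\binom{0}{(1+H_2D^2)^{-1}\Phi_\xi}, \tag{13}$$

where

$$\begin{gathered}A(k)=\begin{pmatrix}0&ik\\ikS^2&-\beta\end{pmatrix},\qquad S^2=\frac{s^2+H_1k^2}{1+H_2k^2},\qquad\beta=\frac{\mu k^2}{1+H_2k^2},\\ \Phi=N(U+\tilde u)-N(U)+\sigma\big(G(V+\tilde v)-G(V)\big).\end{gathered}$$

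The matrix $A(k)/(ik)$ is analytic and has distinct eigenvalues at $k=0$. For small $k$, the eigenvalues of $A$ are therefore $\mp isk-\nu k^2+O(k^3)$, with $\nu=\mu/2$. The left eigenvectors $l_\pm(k)$ with first entry $1/2$ are analytic, and $l_\pm(0)=\frac12(1,\mp1/s)$.

For a small $k_0>0$ to be chosen, split $y$ into the real functions

$$z_\pm=\mathbf 1_{|D|\le k_0}\,l_\pm(D)y,\qquad y^h=\mathbf 1_{|D|>k_0}\,y .$$

Write $z=(z_+,z_-)$. In the frame of the pulse, the long waves $z_\pm$ have speeds $b_\pm=\pm s-c$. Thus $|b_+|\asymp d$ and $|b_-|\asymp1$.

On a time interval $[0,t_1]$, let $\|\cdot\|_{2,2}$ be the space-time $L^2$ norm. We also use the local smoothing norm of Kato type,

$$\|z\|_K=\sup_\xi\Big(\int_0^{t_1}|z(\xi,t)|^2dt\Big)^{1/2}.$$

It satisfies $\|z\|_K\lesssim\|z\|_{L^2_tH^1}$, and $\|hz\|_{2,2}\le\|h\|\,\|z\|_K$ for $h=h(\xi)$. Define

$$\begin{aligned}
\mathcal E&=\sup_t\|e\|_{H^1}+\|e\|_{L^2_t(H^2\times H^1)}+\|\dot\phi\|_{L^2_t},\\
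Z_\pm&=\sup_t\|z_\pm\|+\|\partial_\xi z_\pm\|_{2,2}+|b_\pm|^{1/2}\|z_\pm\|_K,\\
\mathcal M&=Z_++Z_-+\sup_t\|y^h\|_{H^1}+\|y^h\|_{L^2_tH^1}.
\end{aligned}$$

The low-frequency part of $y$ equals a constant matrix times $z$, plus a multiplier of size $O(|k|)$ applied to $z$. With $r=\tilde u-z_+-z_-$, this gives

$$\sup_t\|y\|_{H^1}+\|y_\xi\|_{2,2}+\sqrt d\,\|y\|_K+\|r\|_{2,2}\lesssim\mathcal M. \tag{14}$$

Constants are independent of $k_0$ unless written $C_{k_0}$. We assume for now that

$$E_0+\mathcal E+\mathcal M\le\eta^2d, \tag{15}$$

and we put $\Delta=E_0+\eta\mathcal M$.

### C. The electrical part and the short waves

The voltage equation can be written as $v_t=v_{xx}+f(v)-w+\kappa\mathcal F$, where

$$\mathcal F=\frac{u\,(v_{xx}+f(v)-w)+(v_r+v)m_x}{1-\kappa u}.$$

Let $\mathcal F_0$ be the value of $\mathcal F$ on the pulse. Then $e_t=Le+\dot\phi X_0'+\mathcal R$, with

$$\mathcal R=\dot\phi X_1'+(c_1+\dot\phi)e_\xi+\big(f(V+\tilde v)-f(V)-f'(V_0)\tilde v+\kappa(\mathcal F-\mathcal F_0),\ 0\big).$$

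Pointwise,

$$|\mathcal F-\mathcal F_0|\lesssim(\sigma+\mathcal M)(|\tilde v_{\xi\xi}|+|e|)+(|V''|+|X|+|U'|)|\tilde u|+|\tilde m_\xi| .$$

So (6) and (14) give

$$\|\mathcal R\|_{2,2}\lesssim(\sigma+\mathcal E+\mathcal M)\mathcal E+|\kappa|d^{-1/2}\mathcal M .$$

We now bound each part of $\mathcal E$ by a multiple of $E_0+\|\mathcal R\|_{2,2}$.

1. Orthogonality gives $\dot\phi=-\langle\psi,\mathcal R\rangle$. Duhamel's formula and (H) then bound $\sup_t\|e\|+\|e\|_{2,2}$.
2. It follows that $\tilde v_t-\tilde v_{\xi\xi}-c_0\tilde v_\xi+\tilde v$ is bounded in space-time $L^2$. The parabolic energy estimate bounds $\tilde v$ in $L^\infty_tH^1\cap L^2_tH^2$.
3. The equation $\tilde w_t-(c+\dot\phi)\tilde w_\xi+\varepsilon\gamma\tilde w=\varepsilon\tilde v+\dot\phi W'$ bounds $\tilde w$ in $L^\infty_tH^1\cap L^2_tH^1$, because translations are isometries.

Absorbing the small multiple of $\mathcal E$, we obtain

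$$\mathcal E\lesssim E_0+|\kappa|d^{-1/2}\mathcal M,\qquad\text{and hence}\qquad\sigma d^{-1/2}\mathcal E\lesssim\Delta. \tag{16}$$

Differentiating $\Phi$ gives

$$\|\Phi_\xi\|_{2,2}\lesssim\|U'\|\,\|\tilde u\|_K+(\sigma+\mathcal M)\mathcal M+\sigma\mathcal E\lesssim\Delta. \tag{17}$$

For $|k|\ge k_0$, the flow $e^{tA(k)}$ decays exponentially, uniformly in $k$. Indeed, for small $\tau=\tau(k_0)>0$, the form
$$S^2|\hat u|^2+|\hat m|^2-\tau\operatorname{Re}\big(\bar{\hat u}\hat m/(ik)\big)$$
is uniformly positive. Its derivative along the flow is
$$-(2\beta-\tau)|\hat m|^2-\tau S^2|\hat u|^2+\tau\beta\operatorname{Re}\big(\bar{\hat u}\hat m/(ik)\big),$$
which is uniformly negative. The transport term in (13) contributes only a factor of modulus one. Therefore (16) and (17) yield

$$\sup_t\|y^h\|_{H^1}+\|y^h\|_{L^2_tH^1}\le C_{k_0}\Delta. \tag{18}$$

### D. The long waves

Applying $\mathbf 1_{|D|\le k_0}l_\pm(D)$ to (13) gives

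$$\partial_tz_\pm+\partial_\xi\Big(b_\pm z_\pm\pm\frac{\Phi}{2s}\Big)=\nu\partial_\xi^2z_\pm+\partial_\xi R^0_\pm .$$

The remainder $R_\pm^0$ has four parts:

- $\dot\phi z_\pm$;
- $\dot\phi$ times a bounded multiplier applied to $U$;
- a multiplier of size $O(k^2)$ applied to $z_\pm$;
- a multiplier of size $O(|k|/k_0)$ applied to $\Phi$.

By (11) and (15)–(17), $\|R^0_\pm\|_{2,2}\le Ck_0\mathcal M+C_{k_0}\Delta$.

Next write $\Phi=pT(z_++z_-)+\frac p2(z_++z_-)^2+\Phi_1$, where

$$\begin{aligned}\Phi_1={}&p(U-T)\tilde u+pTr+\tfrac p2r(\tilde u+z_++z_-)\\&+q\big(U^2\tilde u+U\tilde u^2+\tfrac13\tilde u^3\big)+\sigma\big(G(V+\tilde v)-G(V)\big).\end{aligned}$$

We use (11), (14) and the inequality $\|h^3\|\le\|h\|^2\|h'\|$. In the order written, the terms have space-time norms of order at most

$$\eta\mathcal M,\quad\sigma\mathcal M,\quad\mathcal M^2,\quad\sigma\mathcal M+\mathcal M^2+\mathcal M^3,\quad\sigma\mathcal E .$$

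Thus $\|\Phi_1\|_{2,2}\lesssim\Delta$. We arrive at

$$\partial_tz_\pm+\partial_\xi\big[(b_\pm+B_\pm)z_\pm+Q_\pm\big]=\nu\partial_\xi^2z_\pm+\partial_\xi R_\pm, \tag{19}$$

with

$$B_\pm=\pm\frac{pT}{2s},\qquad Q_\pm=\pm\frac{p}{4s}(z_++z_-)^2,\qquad R_\pm=R^0_\pm\mp\frac{\Phi_1}{2s}-B_\pm z_\mp .$$

Since $\|T\|\lesssim\sigma d^{-1/2}$, we have $\|Tz_-\|_{2,2}\lesssim\eta\mathcal M$ and $\|Tz_+\|_{2,2}\lesssim Z_+$. The coupling is therefore triangular up to small terms:

$$\|R_+\|_{2,2}\le Ck_0\mathcal M+C_{k_0}\Delta,\qquad\|R_-\|_{2,2}\le Ck_0\mathcal M+C_{k_0}\Delta+CZ_+ . \tag{20}$$

Near resonance $B_+$ is comparable to $b_+$, so it cannot be treated as a small perturbation. The following lemma, proved in the Appendix, needs neither smallness nor a sign for $B$.

**Lemma.** *Let $b\ne0$ and $B=B(\xi)$ satisfy $|b|\lesssim1$, $\|B\|_{L^1}\lesssim1$ and $\|B\|_\infty\lesssim|b|$. For each $\xi_0$ there is a Lipschitz weight $\omega$ with $\omega\asymp1$ and $\|\omega'\|_{L^1}\lesssim1$ that has the following property. If $h\in H^1_tH^1$ solves*
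$$h_t+[(b+B)h+Q]_\xi=\nu h_{\xi\xi}+R_\xi$$
*with $Q,R$ in space-time $L^2$, then*

$$\sup_t\|h\|^2+\|h_\xi\|_{2,2}^2+|b|\int_0^{t_1}h(\xi_0,t)^2dt\lesssim\|h(0)\|^2+\|R\|_{2,2}^2+\int_0^{t_1}\Big|\int Q\,(\omega h)_\xi\,d\xi\Big|dt. \tag{21}$$

Both equations (19) satisfy these hypotheses, since $\|T\|_{L^1}\lesssim\sigma/d\lesssim1$ and $\|T\|_\infty\lesssim\sigma\lesssim d$. It remains to estimate the last term in (21).

For any bounded Lipschitz weight $\omega$, integrate by parts in the terms $\omega z_\pm^2\partial_\xi z_\pm$ and $\omega z_\mp^2\partial_\xi z_\pm$. This gives

$$\Big|\int Q_\pm(\omega z_\pm)_\xi\Big|\lesssim\int|\omega'||z_\pm||z|^2+\|\omega\|_\infty\|z_+z_-\|\,\|z_\xi\|. \tag{22}$$

We bound $I=\|z_+z_-\|_{2,2}$ by an interaction functional of Glimm type [16]. Put

$$P_+=\int_{-\infty}^\xi z_+^2,\qquad P_-=\int_\xi^\infty z_-^2,\qquad\mathcal J=\int P_-z_+^2=\int P_+z_-^2 .$$

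Let $\Sigma_\pm=B_\pm z_\pm-\nu\partial_\xi z_\pm-R_\pm$, so that $\|\Sigma_\pm\|_{2,2}\le C_{k_0}(E_0+\mathcal M)$. Since $b_+-b_-=2s$, equation (19) gives

$$\dot{\mathcal J}=-2s\|z_+z_-\|^2+2\sum_\pm\int(Q_\pm+\Sigma_\pm)(P_\mp z_\pm)_\xi .$$

Here $0\le\mathcal J\le\mathcal M^4$ and $\|(P_\mp z_\pm)_\xi\|_{2,2}\lesssim\mathcal M^3+\mathcal MI$. Apply (22) with $\omega=P_\mp$ and use $\||z|^3\|_{2,2}\lesssim\mathcal M^3$. The time integral of the $Q_\pm$ terms is then $O(\mathcal M^3I)$. Consequently

$$I^2\le C_{k_0}(E_0+\mathcal M)(\mathcal M^3+\mathcal MI),\qquad\text{so}\qquad I\le C_{k_0}(E_0+\mathcal M)\mathcal M .$$

For the weight of the Lemma, (22) and (15) now bound the last term in (21) by

$$C\big(\mathcal M\|z\|_K^2+I\mathcal M\big)\le C\big(\mathcal M^3/d+I\mathcal M\big)\le C_{k_0}\eta^2\mathcal M^2. \tag{23}$$

### E. Completion of the proof

Take the supremum over $\xi_0$ in (21), and insert (20) and (23). This gives

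$$Z_+\le Ck_0\mathcal M+C_{k_0}\Delta,\qquad Z_-\le CZ_++Ck_0\mathcal M+C_{k_0}\Delta .$$

Together with (18), we obtain

$$\mathcal M\le(Ck_0+C_{k_0}\eta)\mathcal M+C_{k_0}E_0 .$$

Choose first $k_0$ and then $\delta$ small. Then $\mathcal M\lesssim E_0$, and (16) gives $\mathcal E\lesssim(1+|\kappa|d^{-1/2})E_0$.

If $E_0\le\delta\eta^2d^{3/2}$, these bounds strictly improve (15). The quantities $\mathcal E$ and $\mathcal M$ are continuous in $t_1$, and (15) holds for small $t_1$. Hence the solution and its phase are global, and the bounds hold with $t_1=\infty$.

The forcing terms in Section III C now belong to $L^2(0,\infty)$, and so do $\|e\|_{H^1}$ and $\|y^h\|_{H^1}$. Restart the linear estimates of that section at a large time when these two norms are small. This shows that both tend to zero.

Because $z$ is band-limited, (13) gives
$$\|\partial_tz_\xi\|\lesssim(1+|\dot\phi|)\|z_\xi\|+|\dot\phi|+\|\Phi_\xi\|,$$
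and the right side is in $L^2(0,\infty)$. So $\|z_\xi\|^2$ and its time derivative are integrable, which implies $\|z_\xi\|\to0$. Finally, $\|y\|_\infty^2\lesssim\|y\|\,\|y_\xi\|\to0$. This proves Theorem 1. ∎

## IV. Analysis of the Sonic Gap

Steady waves can fail to exist near resonance, as is familiar from transcritical flow over topography [17]. We show that this happens here, with exactly the constant appearing in (4).

**Theorem 2.** *Assume (H), and let $0<\theta<\Gamma$. There is $\delta>0$ with the following property for $0<\sigma\le\delta$. Every travelling wave of (2) with $U\in H^1$ and*

$$|c-c_0|+\|X-X_0\|_{H^2\times H^1}+\|U\|_\infty\le\delta \tag{24}$$

*satisfies $|c^2-s^2|>(\Gamma-\theta)\sigma$. If also $|\kappa|\le\delta$ and $d\le(\Gamma-\theta)\sigma$, no such wave exists.*

*Proof.* Suppose that one of the assertions fails along a sequence $\delta\to0$. We omit the index of the sequence, and put $\lambda=\sigma+\|U\|_\infty\to0$.

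Since $|\ell_c|\ge\mu c|k|$, equation (8) gives $U\in H^2$. Multiplying it by $U'$ gives $\mu c\|U'\|^2=\sigma\int G(V)U'$, so $\|U'\|\lesssim\sigma$. Differentiating (8) then gives $\|U'\|_{H^1}\lesssim\sigma$.

After a small translation we may assume $\langle\psi,X_1\rangle=0$. Equation (9) then gives $|c_1|+\|X_1\|_{H^2\times H^1}\lesssim|\kappa|\lambda$. In particular, $a_c=a+o(\lambda)$ if $\kappa\to0$. Whichever assertion fails, we can pass to a subsequence on which

$$\sigma/\lambda\to\tau\in[0,1],\qquad a_c/\lambda\to A_*,\qquad|A_*|\le(\Gamma-\theta)\tau .$$

For a centre $\xi_0$ to be chosen, define

$$J(x)=\frac p{2\lambda}\Big(U+\frac{H_c}{\mu c}U'\Big)(\xi_0+x/\lambda).$$

These functions are uniformly bounded. As functions of $x$, both $U'/\lambda$ and $\sigma\lambda^{-2}(G(V)-G(V_0))$ are $O(\lambda^{1/2})$ in $L^2$. Therefore (8) becomes

$$\mu cJ_x=J(J-A_*)+\frac{p\sigma}{2\lambda^2}G(V_0)(\xi_0+x/\lambda)+o(1)\quad\text{in }L^1_{\rm loc}. \tag{25}$$

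*Case $\tau=0$.* Choose $\xi_0$ where $|U|$ is maximal. Then $A_*=0$, and the source in (25) tends to zero in $L^1$. A subsequence converges locally uniformly to a bounded solution of $\mu c_0J'=J^2$ on $\mathbb R$, with $|J(0)|=|p|/2\neq0$. No such solution exists.

*Case $\tau>0$.* Choose $\xi_0=0$. The functions $J$ have locally bounded variation, uniformly along the sequence. A subsequence converges in $L^1_{\rm loc}$ to a bounded solution of

$$\mu c_0J'=J(J-A_*)+\mu c_0\Gamma\tau\,\delta_0 .$$

Boundedness on $(0,\infty)$ requires $J(0+)\le\max\{A_*,0\}$. Boundedness on $(-\infty,0)$ requires $J(0-)\ge\min\{A_*,0\}$. Hence

$$\Gamma\tau=J(0+)-J(0-)\le|A_*|\le(\Gamma-\theta)\tau,$$

which is a contradiction. ∎

For weak feedback and $\Gamma>0$, Theorems 1 and 2 give the sharp threshold

$$|c_0^2-s^2|=\frac{p\,\sigma}{2\mu c_0}\int_{\mathbb R}G(V_0)\,d\xi+o(\sigma).$$

Above it there is a nonlinearly stable pulse. Below it there is no pulse in the class (24). For weak feedback and $\Gamma\le0$, a stable pulse exists whenever $|c_0^2-s^2|\ge\theta\sigma$, and $\theta>0$ can be arbitrarily small.

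## V. Conclusion

The force law proposed in [10] admits no action potential. When the same capacitor is coupled through its current and its pressure, the model carries a nonlinearly stable electromechanical pulse on either side of the sound speed. The quadratic elasticity of the membrane can forbid a band of speeds near that of sound. To leading order, the width of this band is set by the viscosity, the quadratic coefficient and the integrated electrostrictive pressure. Neither dispersion coefficient enters it.

The results have the following limitations.

- The electrostriction must be small, and we give no numerical value for $\delta$.
- For feedback of order one, Theorem 1 leaves a window of width $O(\sigma)$ untreated.
- Theorem 2 does not exclude waves of large amplitude.
- The phase satisfies $\dot\phi\in L^2$, and hence $\phi(t)=o(\sqrt t)$. We do not claim that it converges.

## Appendix

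**Proof of the Lemma.** The argument combines a monotone weight, as in Goodman [18], with division by a positive stationary solution, as in the relative entropy method [19]. Define

$$n(\xi)=\frac b\nu\int_\xi^{\operatorname{sgn}(b)\infty}\exp\Big(-\frac1\nu\int_\xi^{\xi'}(b+B)\Big)d\xi' .$$

Then $(b+B)n-\nu n'=b$ and $e^{-\|B\|_{L^1}/\nu}\le n\le e^{\|B\|_{L^1}/\nu}$. From $(b-\nu\partial_\xi)(n-1)=-Bn$ we get $|b|\,\|n-1\|_{L^1}\lesssim1$. It follows that $\|n'\|_{L^1}\lesssim1$ and $\|n'\|_\infty\lesssim|b|$.

Put
$$\rho=|n'|+|b|\,\mathbf 1_{\{|\xi-\xi_0|\le1/|b|\}},$$
so that $\|\rho\|_{L^1}\lesssim1$ and $\|\rho\|_\infty\lesssim|b|$. For a small fixed $\tau>0$, choose $\chi$ with $1\le\chi\le2$ and $\chi'=-\tau\operatorname{sgn}(b)\rho$. The function $\zeta=h/n$ satisfies

$$n\zeta_t+b\zeta_\xi=\nu(n\zeta_\xi)_\xi+(R-Q)_\xi .$$

Testing with $\chi\zeta$ gives

$$\frac12\frac{d}{dt}\int\chi n\zeta^2+\nu\int\chi n\zeta_\xi^2+\frac{\tau|b|}2\int\rho\zeta^2=-\nu\int n\chi'\zeta\zeta_\xi+\int(Q-R)(\chi\zeta)_\xi .$$

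Since $|\chi'|^2\lesssim\tau^2|b|\rho$, the first term on the right can be absorbed for small $\tau$. The term containing $R$ can be absorbed at the cost of $C\|R\|^2$. Moreover,

$$\|h_\xi\|^2\lesssim\|\zeta_\xi\|^2+|b|\int\rho\zeta^2,\qquad|b|\,h(\xi_0)^2\lesssim b^2\int_{|\xi-\xi_0|\le1/|b|}h^2+\|h_\xi\|^2 .$$

Integrating in time gives (21), with $\omega=\chi/n$. ∎

**Local solutions.** Take $H^1$ data with $\|\kappa u(0)\|_\infty\le1/8$. We iterate in the class $v\in C_tH^1\cap L^2_tH^2$ and $(w,u,m)\in C_tH^1$, with $|\kappa u|\le1/4$.

The matrix $A(D)$ generates a strongly continuous semigroup on $H^1\times H^1$. The source $(1+H_2D^2)^{-1}(N(u)+\sigma G(v))_x$ is locally Lipschitz on $H^1$. Hence the Duhamel map for $(w,u,m)$ has Lipschitz constant $O(t_1)$.

For $v$, we solve the heat equation with source $f(v)-w+\kappa\mathcal F$. With zero data, each of $\sup_t\|v_x\|$ and $\|v_{xx}\|_{2,2}$ is at most the space-time $L^2$ norm of the source. The only top-order term in the source is $\kappa u\,v_{xx}/(1-\kappa u)$, whose coefficient is at most $1/3$ in modulus. The remaining dependence on $v$ carries a factor $O(t_1^{1/2})$, and the dependence on $(w,u,m)$ is Lipschitz on bounded sets.

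Giving $(w,u,m)$ the weight $t_1^{-1/2}$ in the norm for differences makes the iteration a contraction for small $t_1$. The existence time depends only on the $H^1$ norm of the data. This gives the uniqueness and continuation used in Section III.
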